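\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[The criterion for $n$-universality]{A short proof of the criterion for $n$-universality over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$, He and Hu characterized the $n$-universal integral quadratic lattices over a dyadic local field in terms of a good basis of norm generators. Their proof rests on Beli's general representation theorem. We give a short proof of the full criterion. It uses only the definition of such a basis and classical facts about Hilbert symbols, maximal lattices and hyperbolic planes.
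\end{abstract}
\maketitle

\section{Introduction}

An integral quadratic form is \emph{$n$-universal} if it represents every integral form in $n$ variables. Over $\mathbb{Z}$, for positive definite forms with integer matrix, the subject begins with Lagrange's four squares theorem and with Mordell's theorem that five squares represent all binary forms. Over any number field the first obstructions are local, and the hard places are the dyadic ones.

The local problem for $n=1$ was studied by Xu and Zhang \cite{XZ}, and Beli \cite{BeliU} solved it over all dyadic fields. For $n\ge2$, He, Hu and Xu \cite{HHX} treated non-dyadic fields. He and Hu treated unramified dyadic fields in \cite{HH1} and arbitrary dyadic fields in \cite{HH}, where the answer is expressed through Beli's \emph{bases of norm generators} (BONGs) \cite{BeliS}. A related approach, in which $n$ is lowered by splitting off hyperbolic planes, appears in \cite[\S4]{BeliU}.

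The proofs in \cite{BeliU} and \cite{HH} proceed by checking the conditions of Beli's representation theorem. That theorem decides when one arbitrary dyadic lattice represents another. It was announced in \cite{BeliA}, its proof occupies the long preprint \cite{BeliR}, and applying it requires the calculus of the invariants $\alpha_i$, $d[\,\cdot\,]$ and $A_i$.

\medskip

In this paper we prove the criterion of \cite{HH} without the representation theorem, without those invariants, and without the case $n=1$. No theorem on BONGs is assumed. All that we quote are the classical facts (F1)--(F2) below and (F3)--(F7) in Section \ref{sec:max}.

\medskip

\noindent{\bf Notation and terminology.} We follow O'Meara \cite{OM}. The field $F$ is a finite extension of $\mathbb{Q}_2$, with valuation ring $\cO$, maximal ideal $\p=\pi\cO$ and normalized valuation $\ord$, and $e=\ord 2$. A \emph{prime} is an element of order $1$. Note that every element of $\cO/\p$ is a square. We fix a nonsquare unit $\Delta=1-4\rho$ with $\rho\in\cO^\times$, and for $c\in F^\times$ we put
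\[
d(c)=\max_{x\in F}\ \ord(c-x^2)-\ord c .
\]
We shall use the following (see \cite[\S63]{OM}, and \cite[Lemma 3]{Hsia} or \cite[Lemma 1.2]{BeliS} for the last sentence).

\begin{itemize}
\item[(F1)] If $\ord c$ is odd, then $d(c)=0$. If $\ord c$ is even, then $d(c)$ is odd, less than $2e$ and equal to $d(\Delta c)$, except that $d=2e$ on $\Delta F^{\times2}$ and $d=\infty$ on $F^{\times2}$. For $x\in\p$, the unit $1+x$ is a square if $\ord x>2e$, and a nonsquare if $\ord x=2e-1$.
\item[(F2)] The Hilbert symbol is a nondegenerate pairing on $F^\times/F^{\times2}$. Let $\delta$ be a nonsquare and $t=2e-d(\delta)$. The kernel of $\chi_\delta=(\,\cdot\,,\delta)_\p$ is the set of nonzero values of $X^2-\delta Y^2$; for $\delta=\Delta$ these are the elements of even order. The character $\chi_\delta$ is trivial on $1+\p^{t+1}$ and, if $t>0$, nontrivial on $1+\p^t$.
\end{itemize}

Spaces and lattices are nondegenerate, and $Q(x)=B(x,x)$. The \emph{values} of a lattice $L$ are the elements of $Q(L)$. They generate the ideal $\n L$, which contains $2B(L,L)$. We call $L$ \emph{integral} if $\n L\subseteq\cO$, and \emph{$n$-universal} if in addition it represents all integral lattices of rank $n$. Determinants are compared modulo squares, and in rank $2k$ we put $\disc=(-1)^k\det$. The unary space and lattice with form $cX^2$ are $[c]$ and $\langle c\rangle$. The lattices $\bH$, $\bA$ and $\bA^\pi$ have the forms $XY$, $X^2+XY+\rho Y^2$ and $\pi(X^2+XY+\rho Y^2)$, and $\HH=F\bH$. As in \cite{HH}, the even integers from $h$ to $k$ form the set $[h,k]^E$.

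\medskip

Here is the criterion, which is \cite[Theorem 1.1]{HH}. Good BONGs are defined in Definition \ref{def:bong}.

\begin{thm}[He--Hu]\label{thm:main}
Let $n\ge2$, and let $M$ be an integral lattice with a good BONG $x_1,\dots,x_m$. Put
\[
a_i=Q(x_i),\qquad R_i=\ord a_i,\qquad u_j=R_{j+1}+d(-a_ja_{j+1})\quad(1\le j<m).
\]
Then $M$ is $n$-universal in exactly two situations. In the first, $n=2$, $m=4$, $FM\cong\HH^2$ and $(R_1,R_2,R_3,R_4)=(0,-2e,0,-2e)$. In the second, $m\ge n+3$ and {\rm(i)--(iii)} below are satisfied.
\begin{itemize}
\item[(i)] For $i\le n$, $R_i=0$ when $i$ is odd and $R_i=-2e$ when $i$ is even.
\item[(ii)] If $n$ is even, then $R_{n+1}=0$, and:
\begin{itemize}
\item[(1)] $R_{n+2}\in[-2e,0]^E\cup\{1\}$. If $R_{n+2}=2-2e$, then $u_{n+1}=1$ or $R_{n+3}\in\{0,1\}$. If $R_{n+2}\in[4-2e,0]^E$, then $u_j=1$ for some $j\ge n+1$.
\item[(2)] Suppose $R_{n+3}-R_{n+2}>2e$. Then $R_{n+2}=-2e$. Also $R_{n+3}=1$ when $n\ge4$, and when $n=2$ and $d(a_1a_2a_3a_4)=2e$.
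\end{itemize}
\item[(iii)] If $n$ is odd, then:
\begin{itemize}
\item[(1)] $R_{n+1}\in[-2e,0]^E\cup\{1\}$. If $R_{n+1}\in[4-2e,0]^E$, then $u_j=1$ for some $j\ge n$.
\item[(2)] Suppose that $R_{n+1}=1$, or that $R_{n+1}\ne-2e$ and $R_{n+2}>1$. Let $s\in\{0,1\}$ have the parity of $R_{n+2}-R_{n+1}$. Then $R_{n+3}+R_{n+2}-2R_{n+1}\le2e-2+2s$, or $u_j\le2e-1+R_{n+1}+s$ for some $j\ge n+2$.
\item[(3)] $R_{n+2}\in\{0,1\}$ whenever $R_{n+1}=-2e$.
\item[(4)] $R_{n+3}-R_{n+2}\le2e$.
\end{itemize}
\end{itemize}
\end{thm}

The proof has two ingredients. First, a good BONG gives a true basis of the lattice whose Gram matrix is tridiagonal, and the $u_j$ are the orders of the diagonal entries after the first. Thus (ii)(1), for instance, is essentially the statement that a prime is represented. Second, suppose that $M_0$ is maximal and has one dimension more than $N'\perp\langle c\rangle$. To represent the latter by $M_0\perp K$, it is enough to find a value $q$ of $K$ such that $M_0$ represents $N'\perp\langle c-q\rangle$, and this is a condition on a single Hilbert symbol.

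Several ideas come from earlier work. Testing with maximal lattices is used in \cite{HHX,HH,BeliU}, and the removal of hyperbolic planes in \cite[\S4]{BeliU}. The test spaces in our necessity proofs are essentially those of \cite{HH}, and the element $c$ at the end of Section \ref{sec:odd} is chosen as in \cite[Lemma 2.13]{BeliU}. Lemma \ref{lem:member} is a coordinate form of Beli's result that a BONG determines its lattice, and parts (i) and (iii) of Lemma \ref{lem:basis} are also his \cite{BeliS}. Lemma \ref{lem:cover} is a relative of O'Meara's description of norm groups \cite[\S93]{OM}. Proposition \ref{prop:suff}(ii) is essentially a part of \cite[Theorem 1.9(iii)]{He}, where the representation theorem is used. We prove all of these directly. The second result of \cite{HH}, an explicit minimal testing set, is not needed and is not discussed here.

\medskip

Section \ref{sec:bong} constructs the tridiagonal basis and reads off the values we need. Section \ref{sec:max} gives one sufficient and one necessary condition for representations. They are applied to even $n$ in Section \ref{sec:even} and to odd $n$ in Section \ref{sec:odd}. In Section \ref{sec:proof} we match the outcome with the wording of Theorem \ref{thm:main}.

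\section{Values of lattices in terms of BONGs}\label{sec:bong}

\begin{defn}[Beli]\label{def:bong}
A \emph{norm generator} of a lattice $L$ is a vector $x\in L$ with $Q(x)\cO=\n L$. An orthogonal basis $x_1,\dots,x_m$ of $FL$ is a \emph{BONG} of $L$ if each $x_j$ is a norm generator of the orthogonal projection $L_j$ of $L$ to $Fx_j+\dots+Fx_m$. Put $a_i=Q(x_i)$ and $R_i=\ord a_i$. The BONG is \emph{good} if $R_i\le R_{i+2}$ for all $i$.
\end{defn}

For $i>m$ we set $R_i=\infty$ and $L_i=0$.

\begin{lem}\label{lem:member}
Let $x_1,\dots,x_m$ be a BONG of $L$. A vector $v=\sum X_ix_i$ of $FL$ lies in $L$ if and only if $\sum_{i\ge j}a_iX_i^2\in\p^{R_j}$ for $1\le j\le m$.
\end{lem}

\begin{proof}
The condition is necessary because $\n L_j=\p^{R_j}$. Suppose it holds. By induction on $m$, the projection of $v$ lies in $L_2$, so $v=v'+Xx_1$ with $v'\in L$ and $X\in F$. Then
\[
X^2+\frac{2B(v',x_1)}{a_1}X+\frac{Q(v')-Q(v)}{a_1}=0 .
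\]
The coefficients are in $\cO$, hence $X\in\cO$ and $v\in L$.
\end{proof}

For the rest of this section the BONG is good. For $1\le j<m$ put
\[
u_j=R_{j+1}+d(-a_ja_{j+1})=\max_{\tau\in F}\ \ord(a_{j+1}+\tau^2a_j),\qquad g_j=e+\frac{R_j+R_{j+1}}2 .
\]
Then $g_1\le g_2\le\cdots$. Let $w(L)=\min\{g_1,u_1,\dots,u_{m-1}\}$, with $w(L)=\infty$ if $m=1$. (In Beli's notation this is $R_1+\alpha_1$. We never need its independence of the BONG.)

\begin{lem}\label{lem:basis}
{\rm(i)} We have $R_{j+1}\ge R_j-2e$, and $u_j\ge R_i$ for all $i\le j+1$. In particular $w(L)\ge R_1$. If $R_{j+1}-R_j$ is odd, then it is positive and $u_j=R_{j+1}$. If it is even, then $u_j>R_{j+1}$.

{\rm(ii)} The lattice $L$ has a basis $y_1=x_1$, $y_{j+1}=x_{j+1}+\tau_jx_j$ $(1\le j<m)$ in which
\begin{equation}\label{eq:tri}
Q\Big(\sum X_jy_j\Big)=a_1X_1^2+\sum_{j<m}\big(b_jX_jX_{j+1}+c_jX_{j+1}^2\big),\qquad \ord c_j=u_j .
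\end{equation}
Here $\ord b_j=g_j$ if $R_{j+1}-R_j$ is even, and $b_j=0$ otherwise.

{\rm(iii)} If $R_j\le R_{j+1}$, then $L=(\cO y_1+\dots+\cO y_j)\perp L_{j+1}$. The summands have the good BONGs $x_1,\dots,x_j$ and $x_{j+1},\dots,x_m$.
\end{lem}

\begin{proof}
(i) The lattice $L_j$ has norm $a_j\cO$ and contains $x_j$ and some $x_{j+1}+\tau x_j$. So $2\tau\in\cO$ and $a_{j+1}+\tau^2a_j\in a_j\cO$. This gives $R_{j+1}\ge R_j-2e$ and $u_j\ge R_j$. Clearly $u_j\ge R_{j+1}$, and goodness deals with $i<j$. The remaining assertions follow from (F1).

(ii) Choose $\tau_j$ so that $c_j=a_{j+1}+\tau_j^2a_j$ has order $u_j$. If $R_{j+1}-R_j$ is odd, we take $\tau_j=0$. If it is even, then $u_j>R_{j+1}$ forces $\ord(\tau_j^2a_j)=R_{j+1}$, so $b_j=2\tau_ja_j$ has order $g_j$. Formula \eqref{eq:tri} is immediate. By (i) and Lemma \ref{lem:member}, every $y_j$ lies in $L$. By the same lemma, the last nonzero $x$-coordinate of a vector of $L$ lies in $\cO$. Hence the $y_j$ span $L$.

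(iii) Here $R_i\le R_{j+1}$ for all $i\le j$, so $L_{j+1}\subseteq L$ by Lemma \ref{lem:member}, and $L$ splits as stated. For $i\le j$, the $i$th projection of the first summand contains $x_i$ and lies in $L_i$, so $x_i$ is a norm generator of it.
\end{proof}

\begin{lem}\label{lem:two}
If $R_2-R_1\le2e$, then $L$ has two values of order $R_1$ in different square classes.
\end{lem}

\begin{proof}
According to the parity of $R_2-R_1$, choose $X\in\cO$ so that $a_2X^2/a_1$ has order $2e-1$ or is congruent to $-4\rho$ modulo $4\p$. Then $x_1+Xx_2\in L$ by Lemma \ref{lem:member}, and $Q(x_1+Xx_2)/a_1$ is a nonsquare unit by (F1).
\end{proof}

\begin{lem}\label{lem:parity}
If $m\ge2$ and $w(L)<g_1$, then $w(L)-R_1$ is odd.
\end{lem}

\begin{proof}
Take the least $j$ with $u_j=w(L)$. For $i<j$ we have $u_i>u_j\ge R_{i+1}$, so $R_{i+1}-R_i$ is even. Thus $R_j-R_1$ is even. Next, $u_j<g_1\le g_j\le R_{j+1}+2e$, so $d(-a_ja_{j+1})<2e$. By (F1), $d(-a_ja_{j+1})$ and $R_j+R_{j+1}$ have opposite parities. Hence $u_j-R_j$ is odd.
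\end{proof}

We say that $L$ \emph{covers} a coset $q+\p^r$ if every element of the coset is congruent modulo $\p^{r+1}$ to a value of $L$.

\begin{lem}\label{lem:cover}
Let $r$ be an integer.

{\rm(i)} If $L$ has a value $a$ with $r-\ord a$ even and nonnegative, then $L$ covers $\p^r$.

{\rm(ii)} Suppose that $r-R_1$ is odd and less than $2e$, and that $w(L)\le r$. Then $R_2-R_1<2e$, and $L$ covers $\p^r$ or $a_1+\p^r$.

{\rm(iii)} If $w(L)>r$, then every value of $L$ lies in $a_1X^2+\p^{r+1}$ for some $X\in\cO$.
\end{lem}

\begin{proof}
For (i) use the values $aX^2$ with $X\in\cO$, and for (iii) use \eqref{eq:tri}.

(ii) If $w(L)<g_1$, then $w(L)=\ord c_j$ for some $j$. So $R_2\le w(L)<R_1+2e$, and (i) applies to $c_j$ by Lemma \ref{lem:parity}. Now let $w(L)=g_1$. From $g_1<R_1+2e$ we get $R_2-R_1<2e$, that is, $R_2<g_1$. As $g_1\le u_1$, the difference $R_2-R_1$ is even and $\ord b_1=g_1$. If $u_1=r$, then (i) applies to $c_1$. Otherwise $(u_1-g_1)+(r-g_1)>0$, so that
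\[
Q(y_1+Xy_2)=a_1+b_1X+c_1X^2\equiv a_1+b_1X\pmod{\p^{r+1}}\quad\text{for }X\in\p^{r-g_1}.
\]
Hence $L$ covers $a_1+\p^r$.
\end{proof}

\begin{lem}\label{lem:prime}
Suppose $R_1=0$ and $R_2>-2e$. Then $L$ represents a prime if and only if $u_j=1$ for some $j$, or $(R_2,R_3)=(2-2e,0)$. In that case $R_2\le1$.
\end{lem}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. We have $R_2\ge2-2e$ by Lemma \ref{lem:basis}(i). Thus $g_1\ge1$, and $w(L)\ge1$ by Lemma \ref{lem:parity}. If $u_j=1$, then $c_j$ is a prime and $R_2\le u_j=1$. So assume that all $c_j$ lie in $\p^2$. If $(R_2,R_3)=(2-2e,0)$, then $\ord b_2=1$ and $Q(y_2+y_3)$ is a prime. Otherwise $g_j>1$ for all $j\ge2$. Then \eqref{eq:tri} is congruent to $X_1(a_1X_1+b_1X_2)$ modulo $\p^2$, and this is either a unit or an element of $\p^2$.
\end{proof}

\section{Maximal lattices and their orthogonal sums}\label{sec:max}

A lattice is \emph{maximal} if it is maximal among the integral lattices on its space. It is \emph{nonsingular} if it is integral and the Gram matrix of $2B$ has unit determinant. We quote the following from \cite{OM}.

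\begin{itemize}
\item[(F3)] A space $V$ represents a space $W$ if $\dim V=\dim W+2$ and $\det V\ne-\det W$ (63:21).
\item[(F4)] For a nonsquare $\delta$ there are two binary spaces of discriminant $\delta$, and their sets of nonzero values are the two cosets of $\ker\chi_\delta$. For $c\in F^\times$ there is exactly one anisotropic ternary space $W_c$ of determinant $-c$, and it does not represent $c$. The largest dimension of an anisotropic space is $4$ (\S63).
\item[(F5)] Every integral lattice lies in a maximal one, and maximal lattices on isometric spaces are isometric. So a maximal lattice $M$ represents an integral lattice $N$ as soon as $FM$ represents $FN$. A lattice is anisotropic and maximal if and only if all its primitive vectors have values of order $0$ or $1$ (82:18, 91:1, 91:2).
\item[(F6)] The nonzero nonsingular lattices are $\bH^k$ and $\bH^{k-1}\perp\bA$, of discriminants $1$ and $\Delta$. A nonsingular lattice $P$ splits every integral lattice containing it. So $P\perp N$ is maximal whenever $N$ is (82:15, 93:11, 93:18).
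\item[(F7)] If $\bH\perp L\cong\bH\perp L'$, then $L\cong L'$ (93:14).
\end{itemize}

We call a binary lattice $E$ \emph{Eisenstein} if it has a form $aX^2+bXY+cY^2$ with $a$ a unit, $b\in\p$ and $c$ a prime. By (F5), $E$ is anisotropic and maximal. It has values of both even and odd order, so $d(\disc E)<2e$. If an integral lattice $L$ with $2B(L,L)\subseteq\p$ represents a unit and a prime, then the two vectors span an Eisenstein sublattice.

\begin{prop}\label{prop:suff}
Let $k\ge1$, let $M_0$ be a maximal lattice of rank $2k+2$ with $t:=2e-d(\disc M_0)>0$, and let $K$ be integral. Let $N$ be integral of rank $2k+1$, and let $s\in\{0,1\}$ have the parity of $\ord\det N$. Then $M_0\perp K$ represents $N$ in each of the following cases:
\begin{itemize}
\item[(i)] $K$ covers a coset $q_0+\p^{t+s}$ with $q_0\in\p^{s+1}$;
\item[(ii)] $K$ represents a unit $a$ with $\det N\ne-a\det M_0$.
\end{itemize}
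\end{prop}

\begin{proof}
We may assume $N$ maximal. The lattices $\bA\perp\langle c\rangle$ with $c$ a prime and $\bA^\pi\perp\langle c\rangle$ with $c$ a unit are anisotropic and maximal by (F5), and every determinant occurs among them. By (F4)--(F6), therefore, $N\cong N'\perp\langle c\rangle$, where $\ord c=s$ and $N'$ is $\bH^k$, $\bH^{k-1}\perp\bA$ or $\bH^{k-1}\perp\bA^\pi$. Since $\disc N'\in\{1,\Delta\}$, (F3) gives $FM_0\cong FN'\perp U$, where $U$ is binary and $\delta=\disc U$ satisfies $d(\delta)=2e-t$.

Suppose that $c-q\in Q(U)$ for some $q=Q(z)$ with $z\in K$. By (F5), $M_0$ contains a copy of $N'$ and a vector $x$ orthogonal to it with $Q(x)=c-q$ (take $x=0$ if $q=c$). Then $N'\perp\cO(x+z)\cong N$, and we are done. If there is no such $q$, then by (F4)
\begin{equation}\label{eq:const}
c-q\ne0\quad\text{and}\quad\chi_\delta(c-q)=\chi_\delta(c)\qquad\text{for all }q\in Q(K).
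\end{equation}
We show that \eqref{eq:const} is impossible.

(i) As $\ord(c-q_0)=s$, the quotients $(c-q)/(c-q_0)$ meet every coset of $1+\p^{t+1}$ in $1+\p^t$. By (F2), $\chi_\delta$ is not constant on them.

(ii) Put $\xi=a/c$, so $\ord\xi\le0$. Taking $q=aX^2$ in \eqref{eq:const} gives $1-\xi X^2\in\ker\chi_\delta$ for $X\in\cO$. If $X\in F\setminus\cO$, then $Y=(1+X)/(1+\xi X)$ lies in $\cO$, and
\[
(1-\xi)(1-\xi X^2)=(1+\xi X)^2(1-\xi Y^2).
\]
So $1-\xi X^2\in\ker\chi_\delta$ for all $X\in F$. Letting $\ord X\to-\infty$, we also get $-\xi\in\ker\chi_\delta$. Hence $\xi$ is a nonsquare with $\ker\chi_\xi\subseteq\ker\chi_\delta$, and $\xi\in\delta F^{\times2}$ by (F2). But then $-a\det M_0=a\delta\det N'=c\det N'=\det N$, contrary to the hypothesis.
\end{proof}

We call an integral lattice $T$ of rank $2k+3$ \emph{almost universal} if it represents every integral $N$ of rank $2k+1$ with $\det N\ne-\det T$. Such a $T$ is $2k$-universal, since for $N'$ integral of rank $2k$ it represents $N'\perp\langle1\rangle$ or $N'\perp\langle\pi\rangle$. An integral lattice containing two such lattices with different determinants is $(2k+1)$-universal.

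\begin{cor}\label{cor:almost}
Let $P\ne0$ be nonsingular. Then $P\perp\langle a\rangle$ is almost universal if $\ord a\in\{0,1\}$. So is $P\perp E\perp\langle a\rangle$ if $E$ is Eisenstein and $a$ is a unit.
\end{cor}

\begin{proof}
The first lattice is maximal, so (F3) and (F5) apply. For the second, use Proposition \ref{prop:suff}(ii) with $M_0=P\perp E$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $M_1\perp K$ be $n$-universal and $k=\lfloor n/2\rfloor$. Suppose that $M_1$ represents $\bH^k$ and that $FM_1\cong\HH^l\perp U$ with $l\ge k$. Let $W\ne0$ be an anisotropic space such that $n-\dim W$ is even and nonnegative and $n+\dim W>2l$. Then some value of $W$ of order $0$ or $1$ lies in $Q(U)+Q(K)$.
\end{prop}

\begin{proof}
Let $N$ be the maximal lattice on $W$ and $j=(n-\dim W)/2$. Write $M_1\cong\bH^j\perp M_2$, so that $FM_2\cong\HH^{l-j}\perp U$. Since $M_1\perp K$ represents $\bH^j\perp N$, by (F6) and (F7) we may assume $N\subseteq M_2\perp K$. Write the form of $\HH^{l-j}$ as $\sum X_iY_i$. As $\dim W>l-j$, all the $X_i$ vanish on some primitive vector of $N$. Its value lies in $Q(U)+Q(K)$, and has order $0$ or $1$ by (F5).
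\end{proof}

\section{Conditions for $n$-universality when $n$ is even}\label{sec:even}

From now on $n\ge2$, $k=\lfloor n/2\rfloor$, and $M$ is an integral lattice with a good BONG $x_1,\dots,x_m$. Everything before Theorem \ref{thm:even} will also serve for odd $n$, because an $n$-universal lattice is $2k$-universal.

We have $R_i\ge0$ for odd $i$, hence $R_i\ge-2e$ for even $i$. Let $h$ be the number of indices with $R_i=-2e$. By goodness and Lemma \ref{lem:basis}(i), the sequence $(R_i)$ begins with $h$ pairs $(0,-2e)$. By Lemma \ref{lem:basis}(ii) and (iii), each pair splits off a binary lattice whose mixed coefficient is a unit, that is, a nonsingular one. The remaining summand has all its $g_j$ positive, so $2B$ takes values in $\p$ on it.

\begin{lem}\label{lem:red}
If $M$ is $2k$-universal, then
\begin{equation}\label{eq:start}
R_1=R_3=\dots=R_{2k+1}=0,\qquad R_2=R_4=\dots=R_{2k}=-2e .
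\end{equation}
If moreover $R_{2k+2}>-2e$, then the summand with BONG $x_{2k+1},\dots,x_m$ represents a prime.
\end{lem}

\begin{proof}
The form $2B$ has rank $2h$ on $M/\p M$, and $M$ represents $\bH^k$, so $h\ge k$. If $h>k$ we are done. Let $h=k$, and write $M=P\perp L$ with $P$ nonsingular of rank $2k$ and $2B(L,L)\subseteq\p$. For $N\subseteq M$ of rank $2k$, the projection induces a map $\varphi\colon N/\p N\to P/\p P$ that preserves $2B$ modulo $\p$.

If $N$ is nonsingular, then $\varphi$ is bijective. If $\n L\subseteq\p$, then $\varphi$ also preserves $Q$ modulo $\p$, so $\bH^k$ and $\bH^{k-1}\perp\bA$ have isometric reductions. But their Arf invariants differ. Hence $R_{2k+1}=0$.

For $N\cong\bH^{k-1}\perp\bA^\pi$, the radical of $2B$ on $N/\p N$ is the image of $\bA^\pi$. So $\varphi$ is not bijective, and its kernel lies in that image. Thus some primitive $x\in\bA^\pi$ has its $P$-component in $\p P$. The value of its $L$-component is congruent to $Q(x)$ modulo $\p^2$, so it is a prime.
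\end{proof}

For the rest of the paper we assume \eqref{eq:start}. Then $M=P\perp L$ with $P$ nonsingular of rank $2k$. \emph{We lower all indices by $2k$}, so that $x_1,x_2,\dots$ is now the good BONG of $L$, and $R_1=0$. By Lemmas \ref{lem:red} and \ref{lem:prime}, an $n$-universal $M$ is of one of three types:
\begin{itemize}
\item[I.] $R_2=-2e$;
\item[II.] $L$ represents a prime, $-2e<R_2\le0$ and $R_3\le1$;
\item[III.] $L$ represents a prime, $-2e<R_2\le1$, and $R_2=1$ or $R_3>1$.
\end{itemize}

Whenever $R_2\le1$ we have $R_2\le R_3$, since $R_3\ge0$ and $R_3-R_2\ne-1$. Lemma \ref{lem:basis}(iii) then gives $L=J\perp K$, where $J$ has the BONG $x_1,x_2$ and $K$ has the BONG $x_3,x_4,\dots$. (Possibly $K=0$ and $R_3=\infty$.) Put
\[
M_0=P\perp J,\qquad\delta=\disc M_0,\qquad t=2e-d(\delta)\ \text{ if }\delta\ne1 .
\]
The lattice $P\perp\langle a_1\rangle$ is maximal and $\bA\perp\langle a_1\rangle$ is isotropic. Hence $M_0$ represents $\bH^k$ by (F5), as Proposition \ref{prop:nec} requires, and
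\[
FM_0\cong\HH^k\perp U_0,\qquad\dim U_0=2,\quad\disc U_0=\delta .
\]
In type I, $M_0$ is nonsingular, so $\delta=1$, or $\delta=\Delta$ and $t=0$. In type III we have $u_1=1$. This is clear if $R_2=1$, and if $R_3>1$ it follows from Lemma \ref{lem:prime}, as $u_j\ge R_3$ for $j\ge2$. So in type III, $J$ is Eisenstein, $M_0$ is maximal, $d(\delta)=d(-a_1a_2)=1-R_2$, and
\begin{equation}\label{eq:t}
t=2e-1+R_2>0 .
\end{equation}

\begin{lem}\label{lem:sub}
Let $M$ be of type {\rm I} with $R_3\le1$, or of type {\rm II}. Then $M$ contains an almost universal lattice of rank $2k+3$. If $R_4-R_3\le2e$, it contains two with different determinants.
\end{lem}

\begin{proof}
Suppose first that $M$ is of type II and that $K$ represents both a unit and a prime. Then $K$ contains an Eisenstein lattice $E$. We take $P\perp E\perp\langle a\rangle$ for unit values $a$ of $J$, and conclude by Corollary \ref{cor:almost} and Lemma \ref{lem:two}.

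In all other cases we show that $M_0\perp\cO z$ is almost universal for every norm generator $z$ of $K$. This suffices, by Lemma \ref{lem:two} applied to $K$. In type I it is Corollary \ref{cor:almost}. In type II, by the same corollary, we only have to find in $T=J\perp\cO z$ an Eisenstein lattice and a vector of unit value orthogonal to it.

We claim that $T$ represents a prime. This is clear if $R_3=1$, so let $R_3=0$; then $K$ represents no prime. If $R_2=2-2e$, apply Lemma \ref{lem:prime} to the good BONG $x_1,x_2,z$ of $T$. Otherwise $e\ge g_1\ge2$, so $2B(L,L)\subseteq\p^2$ and $Q$ is additive modulo $\p^2$ on $L$. Every vector of $K$ can be written $Xz+v$ with $X\in\cO$ and $Q(v)\in\p$, and then $Q(v)\in\p^2$. So $T$ and $L$ have the same values modulo $\p^2$, which proves the claim.

Suppose that $\cO x\perp\cO z$ represents a prime for some $x\in J$ of unit value. Then it contains an Eisenstein lattice. Complete $x$ to a BONG $x,x'$ of $J$. Comparing determinants gives $\ord Q(x')=R_2$, which is even and at most $0$. By Lemma \ref{lem:member}, $\pi^{-R_2/2}x'$ lies in $J$, and it is the required vector.

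If there is no such $x$, then $Q(z)$ is a unit, and a prime value $Q(x)+X^2Q(z)$ of $T$ must have $Q(x)\in\p$. Then $X\in\p$ and $Q(x)$ is a prime. So $J$ contains an Eisenstein lattice, and $z$ is the required vector.
\end{proof}

\begin{thm}\label{thm:even}
Let $n=2k$. Then $M$ is $n$-universal if and only if one of the following holds:
\begin{itemize}
\item[(a)] $M$ is of type {\rm I}, and either $R_3\le1$, or $n=2$ and $\delta=1$;
\item[(b)] $M$ is of type {\rm II};
\item[(c)] $M$ is of type {\rm III} and $R_3-R_2\le2e$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{Sufficiency.} If $n=2$ and $\delta=1$ in type I, then $M_0\cong\bH^2$. This represents every integral binary form, since $aX^2+bXY+cY^2=X(aX+bY)+Y(cY)$. The rest of (a) and (b) follows from Lemma \ref{lem:sub}.

In case (c) we have $R_3\le t+1$ by \eqref{eq:t}. Choose $s\in\{0,1\}$ with $t+s-R_3$ even. Then $K$ covers $\p^{t+s}$ by Lemma \ref{lem:cover}(i). If $N$ is integral of rank $n$, then $M$ represents $N\perp\langle1\rangle$ or $N\perp\langle\pi\rangle$ by Proposition \ref{prop:suff}(i).

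\textbf{Necessity.} Let $M=M_0\perp K$ be $n$-universal of type I or III. Suppose $\delta=1$ and $n\ge4$. Apply Proposition \ref{prop:nec} with $l=k+1$, $U=0$ and $W$ anisotropic of dimension $4$. It gives $R_3\le1$.

Suppose $\delta\ne1$. In both types the assertion is that $R_3\le t+1$. Apply Proposition \ref{prop:nec} with $l=k$, $U=U_0$ and $W$ the other binary space of discriminant $\delta$. We obtain $c\in Q(W)$ of order $0$ or $1$ and $q\in Q(K)$ with $c-q\in Q(U_0)$. If $R_3>t+1$, then $c-q\in c(1+\p^{t+1})$. So $\chi_\delta(c-q)=\chi_\delta(c)$, contrary to (F4).
\end{proof}

\section{Conditions for $n$-universality when $n$ is odd}\label{sec:odd}

We keep the assumption \eqref{eq:start} and the notation of Section \ref{sec:even}.

\begin{thm}\label{thm:odd}
Let $n=2k+1$. Then $M$ is $n$-universal if and only if one of the following holds:
\begin{itemize}
\item[(a)] $M$ is of type {\rm I} or {\rm II}, $R_3\le1$ and $R_4-R_3\le2e$;
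\item[(b)] $M$ is of type {\rm III}, $K\ne0$ and $w(K)\le t+s$, where $s\in\{0,1\}$ has the parity of $R_3-R_2$.
\end{itemize}
Moreover, {\rm(b)} implies $R_4-R_3<2e$.
\end{thm}

\begin{proof}
\textbf{Types I and II.} Condition (a) is sufficient by Lemma \ref{lem:sub}. Conversely, let $M$ be $n$-universal. Theorem \ref{thm:even} gives $R_3\le1$ unless $n=3$ and $\delta=1$. In that case Proposition \ref{prop:nec} gives it, with $l=2$, $U=0$ and $W=W_1$.

Suppose $R_4>R_3+2e$. By Lemma \ref{lem:basis}(iii), $M=M_1\perp K'$ with $M_1=M_0\perp\cO x_3$ and $\n K'\subseteq4\p^{R_3+1}$. As $R_2$ is even, the space $U_0\perp[a_3]$ has determinant $-c$ for some $c$ of order $R_3$. It is therefore $W_c$ or $\HH\perp[c]$. Apply Proposition \ref{prop:nec} to $M_1\perp K'$ with
\[
(l,U,W)=(k,W_c,[c])\qquad\text{or}\qquad(l,U,W)=(k+1,[c],W_c),
\]
respectively. Either way, a value $c'$ of $W_c$ is congruent modulo $4\p^{R_3+1}$ to some $cX^2$, and one of the two has order $0$ or $1$. Then both have order $R_3$, so $c'\in cX^2(1+4\p)\subseteq cF^{\times2}$. This is impossible, as $W_c$ does not represent $c$.

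\textbf{Type III.} By Theorem \ref{thm:even} we may assume $K\ne0$. Put $r=t+s$. Since $R_3\ge R_2$, the number
\[
r-R_3=2e-1-(R_3-R_2-s)
\]
is odd and less than $2e$. Also $R_3>s$, because either $R_3>1$, or $R_2=R_3=1$ and $s=0$.

Suppose $w(K)\le r$. By Lemma \ref{lem:cover}(ii), $R_4-R_3<2e$ and $K$ covers $\p^{t+s}$ or $a_3+\p^{t+s}$. Further, $R_3\le w(K)\le r$, so $R_3\le r-1\le t+1-s$ by parity. As $t+1-s-R_3$ is even, $K$ also covers $\p^{t+1-s}$ by Lemma \ref{lem:cover}(i). Hence Proposition \ref{prop:suff}(i) applies for both parities of $\ord\det N$, and $M$ is $n$-universal.

Suppose $w(K)>r$. Since $\ord\delta\equiv R_2\pmod2$, there is $c^*\in\delta a_3F^{\times2}$ of order $s$. By (F2) and (F4), some $c\in c^*(1+\p^t)$ is not a value of $U_0$. Assume that $M$ is $n$-universal, and apply Proposition \ref{prop:nec} with $l=k$, $U=U_0$ and $W=[c]$. After division by the square of a unit, we get $c-q\in Q(U_0)$ for some $q\in Q(K)$. By Lemma \ref{lem:cover}(iii), and because $R_3>s$, there is $X\in\cO$ with
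\[
1-\frac qc\ \equiv\ 1-\frac{a_3}{c}X^2\ \equiv\ 1-\frac{a_3}{c^*}X^2\pmod{\p^{t+1}} .
\]
The right side is a unit, and it lies in $\ker\chi_\delta$ since $a_3/c^*\in\delta F^{\times2}$. Thus $\chi_\delta(c-q)=\chi_\delta(c)$, so $c$ is a value of $U_0$. This is a contradiction.
\end{proof}

\section{Proof of the He--Hu criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equalities \eqref{eq:start} hold if $M$ is $n$-universal, and also in both situations of the theorem. So we assume them and keep the lowered indices. They account for (i), and for the equality $R_{n+1}=0$ in (ii). By Lemma \ref{lem:basis}(i), $R_2\le1$ means the same as $R_2\in[-2e,0]^E\cup\{1\}$. The same lemma shows that $R_2=1$ implies $u_1=1$, that $(R_2,R_3)=(2-2e,1)$ implies $u_2=1$, and that $u_j=1$ with $j\ge2$ implies $R_3\le1$. By Lemma \ref{lem:prime}, then, $M$ is of type I, II or III if and only if
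\begin{equation}\label{eq:types}
\begin{cases}
R_2\in[-2e,0]^E\cup\{1\};\\
\text{if }R_2=2-2e,\text{ then }u_1=1\text{ or }R_3\in\{0,1\};\\
\text{if }R_2\in[4-2e,0]^E,\text{ then }u_j=1\text{ for some }j\ge1.
\end{cases}
\end{equation}

Let $n$ be even, so that the index $n+i$ of the theorem has become $i$. Condition (ii)(1) is \eqref{eq:types}. In type I, condition (ii)(2) says that $R_3\le1$ unless $n=2$ and $\delta=1$. It always holds in type II, and in type III it says $R_3-R_2\le2e$. These are the conditions of Theorem \ref{thm:even}. Those conditions force $R_3<\infty$, that is, $m\ge n+3$, with one exception: type I with $n=2$, $\delta=1$ and $K=0$. This exception is the first situation of the theorem.

Let $n$ be odd, so that the index $n+i$ has become $i+1$. Condition (iii)(1) is \eqref{eq:types} without its middle line. Condition (iii)(2) says that if $R_2=1$, or if $R_2\ne-2e$ and $R_3>1$, then
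\[
w(K)=\min\{g_3,u_3,u_4,\dots\}\le2e-1+R_2+s .
\]
This implies the middle line. Indeed, for $R_2=2-2e$ and $R_3>1$ it would give $2\le R_3\le w(K)\le1+s$, which is impossible since $R_3\equiv s\pmod2$. By \eqref{eq:t}, conditions (1) and (2) together therefore say that $M$ is of type I or II, or satisfies Theorem \ref{thm:odd}(b). In the latter case (3) is void and (4) is automatic. In types I and II, conditions (3) and (4) amount to Theorem \ref{thm:odd}(a). Finally, both cases of Theorem \ref{thm:odd} force $R_4<\infty$, that is, $m\ge n+3$.
\end{proof}

\end{document}
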